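\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Imag}{\operatorname{Im}}
\begin{document}

\title{Collectivity and Level Density in Finite Fermi Systems\\
with a Random Two-Body Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relation between collectivity and level density is derived for two-particle two-hole states in the limit of large shell degeneracy. The Hamiltonian contains an arbitrary finite set of shells, a random two-body interaction and an arbitrary separable particle-hole force. We prove that the spreading width of every two-phonon state is at least a constant times the total level density $\rho$, with a constant independent of the separable force. A sharp collective transition can therefore occur only where $\rho$ vanishes. The largest strength it can carry at energy $E$ is of order $[\int\rho(x)(E-x)^{-2}dx]^{-1}$, with matching upper and lower bounds in spectral gaps. For degenerate shells its threshold, energy and strength are obtained in closed form. For phonons of the Lipkin type, collective states are shown to lack a finite fraction of the information entropy of the surrounding states.
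\end{abstract}

\maketitle

\section{Introduction}

Random matrices describe the fluctuations of complex spectra with great success~\cite{Brody,WM}. A Hamiltonian drawn from the Gaussian orthogonal ensemble (GOE), however, lets all particles change their state at once, whereas physical forces act on pairs. The two-body random ensemble~\cite{TBRE} respects this restriction, at the price of correlated many-body matrix elements. Few of its properties are known exactly~\cite{BW}, and its strength functions are usually represented by Breit-Wigner or Gaussian forms~\cite{KS}.

The same spectra also contain collective states, which are commonly attributed to a separable part of the force~\cite{BB}. Dro\.zd\.z, Nishizaki, Speth and W\'ojcik~\cite{DNSW} asked when such a state survives among chaotic two-particle two-hole (2p2h) states. They diagonalized a realistic Hamiltonian for double-charge exchange modes in $^{48}$Ca. The strong two-phonon transitions were found in minima of the level density, and the strongest one in a minimum of the information entropy. They proposed the first property as a criterion for collectivity. Their evidence was numerical and concerned one nucleus and one multipolarity.

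Analytic treatments of collective states in a random background generally replace that background by a GOE, both for one phonon~\cite{SZ,DMW} and for two~\cite{GW}. The self-energy is then proportional to the trace of the resolvent, and the link between damping and level density is built in. This underlies the theory of deformed random matrices and their outliers~\cite{Biane,BBP}. The link extends to correlated ensembles under a flatness condition, by which the randomness couples any two states directly~\cite{AEK}. A two-body force violates this condition. It leaves two of the four quasiparticles as spectators, so a collective state decays directly only into special states. It is then conceivable that the state stays sharp in a dense spectrum to which it is hardly coupled.

We prove that this does not happen, whatever the shell structure and the separable force. The criterion of ref.~\cite{DNSW} becomes an inequality, whose dependence on the level density is optimal. Our framework is the known description of random local interactions by a mixture of free and classical independence~\cite{SW,CF,ML,CC}, which has been used for moments, correlators and densities of states~\cite{ML,Pollock}. The main new step is a lower bound on two-body density matrices that takes the place of flatness.

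\section{Model}

We label the particles by $1,3$ and the holes by $2,4$. Each has $L$ states, divided into finitely many shells. Shell $a$ has energy $\epsilon_a$ and $d_aL$ states, and $\kappa>0$ is the smallest $d_a$. The two particles have the same shells, and so do the two holes. With $h_i$ the one-body energies and $h=\sum_ih_i$, the Hamiltonian is
\begin{equation}
H=h+\sum_{\alpha=12,34,14,23}(vW+V)_\alpha+v_pW^p_{13}+v_hW^h_{24},
\qquad v>0,\quad v_p,v_h\ge0 .
\label{H}
\end{equation}
A subscript gives the pair on which a matrix acts. The same particle-hole matrix $W$ acts on all four particle-hole pairs. It is a GOE matrix of size $L^2$, with
\begin{equation}
\overline{W_{xy}W_{x'y'}}=L^{-2}(\delta_{xy'}\delta_{yx'}+\delta_{xx'}\delta_{yy'}).
\label{cov}
\end{equation}
The matrices $W^p$ and $W^h$ have the form $(Y+UYU)/\sqrt2$, where $U$ exchanges the members of the pair and the $Y$ are independent copies of $W$. On antisymmetric pairs they are GOE matrices. $H$ commutes with $U_{13}$ and $U_{24}$, and we restrict it to the $N=\binom L2^2$ antisymmetric states. This is the structure of the 2p2h Hamiltonian of ref.~\cite{DNSW}, with the incoherent part of the force made random.

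The coherent part is any separable force
\begin{equation}
V=\sum_{\nu=1}^r\theta_\nu|f_\nu\rangle\langle f_\nu| ,
\end{equation}
with fixed $r$ and fixed real $\theta_\nu$. The phonons $f_\nu$ are real unit vectors of the 1p1h space. We assume that, as $L\times L$ matrices, they have operator norm $O(L^{-1/2})$, so that each involves a finite fraction of the orbitals. We also assume that their overlaps within each pair of shells converge as $L\to\infty$. The external field excites the normalized two-phonon state
\begin{equation}
|F\rangle\propto(1-U_{13})(1-U_{24})\,|f\rangle_{12}|f'\rangle_{34},
\end{equation}
where $f,f'$ are among the $f_\nu$ (a zero $\theta_\nu$ is allowed). The transition strength of an eigenstate is $S(n)=|\langle n|F\rangle|^2$. An unperturbed configuration carries only $O(L^{-2})$ of the total. A transition with $S(n)$ of order one is therefore collective in the strongest sense.

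The limit $L\to\infty$ is described by the following space. A word is a finite sequence of pairs $\alpha\subset\{1,2,3,4\}$, called letters, which we read from bottom to top. Neighbouring letters may be interchanged if they are disjoint. The letters containing $i$ cut line $i$ into segments, each of which carries a shell label. We take the square-summable functions of words and labels, with weight $d_a$ for each label $a$. The operator $l_\alpha$ puts a letter $\alpha$ on top, the function being constant in the two new labels, and $s_\alpha=l_\alpha+l_\alpha^\dagger$. A function of the shell of $i$, such as $h_i$, acts on the top label of line $i$. Such functions form an algebra $D_i$, and $D=\bigotimes_iD_i$.

The $s_\alpha$ and $D_i$ generate a von Neumann algebra $\cM$, their graph product~\cite{SW,CF}. The $s_\alpha$ are semicircular with norm 2. The constant function $1$ on the empty word defines a faithful trace $\tau$, and the space of words is $L^2(\cM)$, with $\|x\|_2^2=\tau(x^\dagger x)$. Each set of generators defines a subalgebra, and the projection on the corresponding words is a conditional expectation. We write $\cM_\alpha$ for the algebra of $s_\alpha$ and the $D_i$ with $i\in\alpha$, and $\cB=\cM_{12}\otimes\cM_{34}$. The expectations on $D_i$, $D$, $\cM_\alpha$ and $\cB$ are $\cE_i$, $\cE_D$, $\cE_\alpha$ and $\cE_\cB$. The expectation that omits only $s_\alpha$ is $\cE^\alpha$.

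Choose vectors $\varphi_\nu\in L^2(D_1\otimes D_2)\otimes\mathbb C^r$ whose overlaps in each pair of shells are the limiting overlaps of the $f_\nu$. On $L^2(\cM)\otimes\mathbb C^r\otimes\mathbb C^r$ put
\begin{equation}
K=h+\sum_\alpha v_\alpha s_\alpha,\qquad
T=\sum_\nu\theta_\nu\bigl(|\varphi_\nu\rangle\langle\varphi_\nu|\otimes1+1\otimes|\varphi_\nu\rangle\langle\varphi_\nu|\bigr).
\end{equation}
Here $v_\alpha$ is $v$, $v_p$ or $v_h$, as in eq.~(\ref{H}). The formula for $T$ refers to $[L^2(\cM_{12})\otimes\mathbb C^r]\otimes[L^2(\cM_{34})\otimes\mathbb C^r]$, and $T=0$ on all other words. Let $\Phi$ be the unit vector along $\varphi\otimes\varphi'+\varphi'\otimes\varphi$.

\medskip\noindent{\bf Lemma 1.} {\it Almost surely, $N^{-1}\sum_n\delta(E-E_n)$ converges weakly to the distribution $\rho$ of $K$ under $\tau$, and $\sum_nS(n)\delta(E-E_n)$ converges weakly to the spectral measure $S$ of $K+T$ in $\Phi$.}

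\medskip\noindent{\it Proof.} We adapt the planar expansion of refs.~\cite{ML,CC} to include phonons and exchange. Expand $\langle F|H^k|F\rangle$ by Wick's theorem, and write each phonon as $L^{-1/2}$ times a bounded matrix. The bra and the ket supply a factor $L^{-2}$. They close the four lines into two circles, $(12)$ and $(34)$, or into one circle in the terms with a single exchange.

Call a chord the operation of cutting the drawing at two places and reconnecting it. A separable term is one chord. A Gaussian contraction is two chords, one for each leg. Every chord has weight $1/L$ and raises the number of loops by at most one. Every loop is a trace of bounded matrices and is $O(L)$. A term is therefore $O(1/L)$ unless it starts from two circles and every chord splits a loop, in whatever order the chords are made. This means that each chord alone splits a circle and that no two chords cross.

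Each circle has just one particle line and one hole line, so a Gaussian chord must join a line to itself. Hence only equal pairs $\alpha$ are contracted, through the first term of eq.~(\ref{cov}), since the second does not split the circle. Two contractions may interlace only if their pairs are disjoint. A separable term survives only on $12$ or $34$, at a place where no Gaussian chord on these two lines passes over it. Each loop gives either an average over shells with weights $d_a$ or an overlap of two phonons. These are exactly the rules obtained by expanding $\langle\Phi|(K+T)^k|\Phi\rangle$ in $l_\alpha$ and $l_\alpha^\dagger$. The double exchange supplies the second term of $\Phi$.

For the normalized trace one starts from four circles with weight $L^{-4}$. Exchange terms have fewer circles and separable terms merge circles, so both drop out. In the variance of either moment some chord links the two copies. It merges two loops, which makes the variance $O(L^{-2})$. The Borel-Cantelli lemma and the compact support of the limits complete the proof. $\square$

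\medskip
For $z=E+i\eta$, $\eta>0$, define $R=(z-K)^{-1}$ and
\begin{equation}
G_\beta=\cE_\beta R,\qquad Q_\beta=\cE_\beta(R^\dagger R),\qquad
\chi(z)=\tau(R^\dagger R)=\int\frac{\rho(dx)}{|z-x|^2}.
\end{equation}
We use the subordination theorem~\cite{Sub}. Let two algebras be free over a common subalgebra ${\cal C}$, and let $x$ and $x'$ be Hermitian elements of the first and the second. Then the expectation of $(z-x-x')^{-1}$ on the first algebra is $(\omega-x)^{-1}$, where $\omega(z)\in{\cal C}$ is analytic and $\Imag\omega\ge\eta$. If $x'$ is semicircular with variance $v^2$, commutes with ${\cal C}$ and is independent of it, then $\omega=z-v^2\cE_{\cal C}(z-x-x')^{-1}$.

Let $\bar\alpha$ be the pair of spectators of $\alpha$. The element $s_\alpha$ is free from the other generators over $\cM_{\bar\alpha}$~\cite{CF}. Therefore
\begin{equation}
R^\alpha\equiv\cE^\alpha R=B_\alpha^{-1},\qquad
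B_\alpha=z-K+v_\alpha s_\alpha-v_\alpha^2G_{\bar\alpha},
\label{sub1}
\end{equation}
and the imaginary part of this equation reads
\begin{equation}
\cE^\alpha(R^\dagger R)=R^{\alpha\dagger}(1+v_\alpha^2Q_{\bar\alpha})R^\alpha
=R^{\alpha}(1+v_\alpha^2Q_{\bar\alpha})R^{\alpha\dagger}.
\label{im}
\end{equation}
Further, $12$ and $34$ overlap each of the four other pairs, so $\cB$ is free from the other $s_\alpha$ over $D$. With $X=v(s_{12}+s_{34})$ this gives $\cE_\cB R=(\omega(z)-X)^{-1}$, where $\omega(z)\in D$. Since $T$ and $\Phi$ involve only the words of $\cB$,
\begin{equation}
g(z)\equiv\int\frac{S(dx)}{z-x}=\langle\Phi|(\omega(z)-X-T)^{-1}|\Phi\rangle .
\label{sub2}
\end{equation}

\section{Results and Discussion}

Let $\rho_\eta(E)=\eta\chi(z)/\pi$ and $S_\eta(E)=-\Imag g(z)/\pi$ be the level density and the strength function smoothed with resolution $\eta$. Let $Z(E)=S(\{E\})$ be the strength of a sharp transition at $E$. Put
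\begin{equation}
\Lambda=\sum_i\|h_i\|+8v+2v_p+2v_h,\qquad M=\frac{3\Lambda}v,\qquad
c=\frac{e^{-6M^3/\kappa}}{32M^2}.
\end{equation}
The constant $c$ depends neither on $z$ nor on the separable force or the external field.

\medskip\noindent{\bf Theorem 1.} {\it For all $E$ and all $\eta>0$,}
\begin{equation}
\Imag\frac1{g(E+i\eta)}\ge\eta+\pi cv^2\rho_\eta(E).
\label{main}
\end{equation}
{\it Consequently, with $\chi(E)=\int\rho(dx)(E-x)^{-2}\le\infty$,}
\begin{equation}
S_\eta(E)\,\rho_\eta(E)\le\frac1{\pi^2cv^2},\qquad
Z(E)\le\frac1{1+cv^2\chi(E)} .
\label{cons}
\end{equation}

The left side of eq.~(\ref{main}) is $\eta$ plus half the spreading width. The right side has the form of the golden rule, but it contains the density of {\it all} levels, whether or not they are coupled directly to $F$.

The theorem also applies to single eigenstates. Suppose that $E_n\to E$ and $S(n)\ge S_0>0$ along a sequence $L\to\infty$. Lemma 1 gives $Z(E)\ge S_0$. The limiting fraction of levels within any distance $\Delta$ of this state then satisfies
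\begin{equation}
\rho([E-\Delta,E+\Delta])\le\Delta^2\chi(E)\le\frac{1-S_0}{cS_0}\,\frac{\Delta^2}{v^2}.
\end{equation}
The fraction is quadratic rather than linear in $\Delta$, so every such state lies at a zero of the level density.

The proof rests on the following inequality of Harnack type. It says that the particle-hole density matrix of the states near any energy is bounded below by a fixed multiple of the identity.

\medskip\noindent{\bf Lemma 2.} {\it For every particle-hole pair $\beta$ and every $z$ with $\eta>0$, one has $Q_\beta\ge c\,\chi(z)$.}

\medskip\noindent{\it Proof.} Take $v=1$, so that $M=3\Lambda\ge24$. We have $\|K\|\le\Lambda$. If $|z|\ge2\Lambda$, then $R^\dagger R\ge(|z|+\Lambda)^{-2}\ge\chi/9$. Assume therefore that $|z|\le2\Lambda$. The exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$ preserve $K$ and $\tau$, so the four operators $Q_\beta$ have the same distribution. Let $q_0>0$ be the bottom of their spectrum, and let $q=\exp\tau(\ln Q_\beta)$. We compare $q$ first with $\chi$ and then with $q_0$.

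(i) {\it The operators $B_\alpha$ are bounded.} Let $\alpha=\bar\beta$, and drop the index $\beta$. Applying $\cE_\beta$ to eq.~(\ref{im}) gives
\begin{equation}
Q\ge\cE_\beta(R^{\alpha\dagger}QR^\alpha),\qquad Q\ge\cE_\beta(R^\alpha QR^{\alpha\dagger}).
\label{super}
\end{equation}
The Schwarz inequality for $\cE_\beta$ yields $Q\ge G^\dagger QG$ and $Q\ge GQG^\dagger$. Thus $\|Q^{\pm1/2}GQ^{\mp1/2}\|\le1$, and the three-lines theorem gives $\|G\|\le1$. Hence $\|B_\alpha\|\le M$.

(ii) {\it The variance of $\ln Q$ is bounded.} Take $\beta=34$, $\alpha=12$ and $x=\ln(Q/q)$, so that $\tau(x)=0$. Let $e$ be the spectral resolution of $Q$. The measure $dm=\tau\bigl(e(d\lambda)R^\alpha e(d\lambda')R^{\alpha\dagger}\bigr)$ is positive. From $\ln^2t\le t+1/t$ and eq.~(\ref{super}),
\begin{align}
\|[x,R^\alpha]\|_2^2&=\int\ln^2(\lambda/\lambda')\,dm\nonumber\\
&\le\tau(Q^{-1}R^{\alpha\dagger}QR^\alpha)+\tau(Q^{-1}R^\alpha QR^{\alpha\dagger})\le2 .
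\end{align}
Since $[x,B_\alpha]=-B_\alpha[x,R^\alpha]B_\alpha$, it follows that $\|[x,B_\alpha]\|_2^2\le2M^4$.

The terms $[x,s_{14}]$ and $[x,s_{23}]$ of this commutator are orthogonal to each other and to the remainder. This follows from the trace-preserving sign changes $s_{14}\to-s_{14}$ and $s_{23}\to-s_{23}$. Contracting the two factors $s_{14}$ gives $\tau(xs_{14}xs_{14})=\|\cE_3x\|_2^2$, and similarly $\tau(xs_{23}xs_{23})=\|\cE_4x\|_2^2$. The centered elements $\cE_3x$ and $\cE_4x$ are orthogonal. Therefore
\begin{equation}
2M^4\ge4\|x\|_2^2-2\|\cE_3x\|_2^2-2\|\cE_4x\|_2^2\ge2\|x\|_2^2 .
\end{equation}
Put $t=3M^3/\kappa$. Let $\Pi_\beta^+$ and $\Pi_\beta^-$ be the spectral projections on $Q_\beta>qe^t$ and $Q_\beta<qe^{-t}$. Chebyshev's inequality gives
\begin{equation}
\|\Pi^\pm_\beta\|_2\le M^2/t=\kappa/(3M).
\label{cheb}
\end{equation}

(iii) {\it Action of small operators.} Let $P_\beta$ project on the words in which a letter $\beta$ can be moved to the top. On the remaining words, any $A\in\cM_\beta$ can only stack new letters $\beta$ and change the top labels. The compression of $A^\dagger A$ to these words is thus multiplication by $\cE_D(A^\dagger A)$. This is a nonnegative function of two shell labels with mean $\|A\|_2^2$, so it is at most $\|A\|_2^2/\kappa^2$. Hence
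\begin{equation}
\|Ay\|\le\kappa^{-1}\|A\|_2\|y\|\qquad\text{if }A\in\cM_\beta\text{ and }P_\beta y=0 .
\label{small}
\end{equation}

(iv) {\it Comparison of $q$ with $\chi$.} The letters $34$ and $14$ cannot both be on top, so $P_{34}P_{14}=0$. Regard $R^\dagger$ as a vector of squared norm $\chi$. For one of these two pairs $\beta$ we have $\|P_\beta R^\dagger\|^2\le\chi/2$. Equations (\ref{cheb}) and (\ref{small}) then give
\begin{equation}
\tau(Q_\beta\Pi^+_\beta)=\|\Pi^+_\beta R^\dagger\|^2\le\Bigl(\frac1{\sqrt2}+\frac1{3M}\Bigr)^2\chi\le\frac34\chi .
\end{equation}
Since $\tau(Q_\beta)=\chi$, we obtain $\chi/4\le\tau(Q_\beta(1-\Pi^+_\beta))\le qe^t$.

(v) {\it Comparison of $q_0$ with $q$.} Choose a unit vector $y\in L^2(\cM_{12})$ with $\|Ry\|^2=\langle y|Q_{12}|y\rangle\le2q_0$. Put $\xi=R^{14}y$ and $\Pi=\Pi^-_{23}$. By eq.~(\ref{im}), $\langle\xi|Q_{23}|\xi\rangle\le2q_0$. As $Q_{23}\ge q_0$, this implies
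\begin{equation}
\|\xi\|^2\le2,\qquad\|(1-\Pi)\xi\|^2\le2q_0e^t/q .
\label{xi}
\end{equation}
Write $B_{14}=B'-A$, where $A=s_{23}+G_{23}\in\cM_{23}$. Then $\|A\|\le3$ and $\|B'\|\le M-4$. Neither $y$ nor $B'^\dagger y$ contains a letter $23$. We apply eq.~(\ref{small}) to $\Pi$ acting on $B'^\dagger y$ and to $\Pi A^\dagger$ acting on $y$. Together with eq.~(\ref{cheb}), this gives $\|\Pi B_{14}^\dagger y\|\le1/3$. Therefore
\begin{equation}
1=\langle B_{14}^\dagger y|\xi\rangle\le\frac{\sqrt2}3+M\|(1-\Pi)\xi\| ,
\end{equation}
so that $\|(1-\Pi)\xi\|\ge1/(2M)$. By eq.~(\ref{xi}) and step (iv),
\begin{equation}
q_0\ge\frac{qe^{-t}}{8M^2}\ge\frac{\chi e^{-2t}}{32M^2}=c\chi .\qquad\square
\end{equation}

\noindent{\it Proof of Theorem 1.} Let $\xi=(z-K-T)^{-1}\Phi$. Then $\xi=Rb$, where $b=\Phi+T\xi$ contains no letter $14$. The projection of $\xi$ on the words without this letter is $\xi'=R^{14}b$, and $g=\langle\Phi|\xi'\rangle$. By eq.~(\ref{im}) and Lemma 2,
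\begin{equation}
-\Imag g=\eta\|\xi\|^2=\eta\langle\xi'|1+v^2Q_{23}|\xi'\rangle\ge\eta(1+cv^2\chi)|g|^2 .
\end{equation}
This is eq.~(\ref{main}). It implies $\pi S_\eta\le|g|\le1/[\eta(1+cv^2\chi)]$. The inequalities (\ref{cons}) follow, because $\pi\eta S_\eta(E)\to Z(E)$ and $\chi(z)$ increases to $\chi(E)$ as $\eta\to0$. $\square$

\medskip
The damping thus comes from the exchange term $14$, which couples the particle of one phonon to the hole of the other. No choice of the separable force can cancel it.

We next show that the restriction found above is the only one. Let $Z_{\max}(E)$ be the supremum of $Z(E)$ over all separable forces and two-phonon states. Let $\sigma^2(E)=\tau((E-h)^2)$ be the mean square distance from $E$ to the unperturbed levels. We denote by $\gamma$ a configuration of four shells, by $p_\gamma\in D$ its projection, and by $\omega_\gamma$ the corresponding value of $\omega$.

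\medskip\noindent{\bf Theorem 2.} {\it In every interval outside the support of $\rho$, apart from finitely many energies, $Z_{\max}(E)=1/\min_\gamma\omega'_\gamma(E)$, and}
\begin{equation}
\frac1{\sigma^2(E)\chi(E)}\le Z_{\max}(E)\le\frac1{1+cv^2\chi(E)} .
\label{two}
\end{equation}

In particular, collective states can be embedded in every gap between the shells. Such a gap is open whenever two neighbouring unperturbed energies differ by more than $4(4v+v_p+v_h)$.

\medskip\noindent{\it Proof.} Put $G_D=\cE_DR$. Each component of $G_D$ is strictly decreasing in a gap and has at most one zero there. We exclude these zeros. The identity $\omega G_D=1+\cE_D(XR)$ then shows that $\omega$ is analytic at $E$. Moreover $\omega'(E)\ge1$, and $\omega(E)-X$ has the bounded inverse $\cE_\cB R$. Equation (\ref{sub2}) gives $\Imag(1/g)\ge\min_\gamma\Imag\omega_\gamma$, so $Z_{\max}\le1/\min_\gamma\omega_\gamma'$.

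For the reverse inequality, fix $\gamma=(a,b,a',b')$. Take orthogonal phonons $f$ and $f'$ in the shell pairs $(a,b)$ and $(a',b')$, with strengths $\lambda+\theta$ and $\lambda-\theta$. The two terms of $\Phi$ lie in orthogonal and equivalent invariant subspaces, so we keep only $\varphi\otimes\varphi'$. Its subspace consists of the words in $12$ and $34$ with bottom labels $\gamma$. We divide it into three parts.

The first part is the empty word, which is the two-phonon state. The second consists of the words in which exactly one of the two letters occurs. There $T=\lambda\pm\theta$. The third consists of the words in which both letters occur. There $T=0$, and deleting the lowest letter of each kind identifies the compression of $\omega-X$ with $\omega-X$ on $L^2(\cB)$. This block is therefore invertible near $E$.

The operator $X$ couples the first part only to the second. Eliminating the third and then the second part gives, as $\theta\to\infty$,
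\begin{equation}
1/g(z)=\omega_\gamma(z)-2\lambda+O(1/\theta),
\end{equation}
uniformly for bounded $\lambda$ and complex $z$ near $E$. At $z=E$ the left side is real and continuous in $\lambda$, so it vanishes for some $\lambda$ near $\omega_\gamma(E)/2$. The residue of the resulting pole tends to $1/\omega'_\gamma(E)$. This proves the formula for $Z_{\max}$.

Differentiation at $E$ gives $\cE_\cB(R^2)=(\cE_\cB R)\,\omega'\,(\cE_\cB R)$. Hence
\begin{equation}
\chi(E)\ge\min_\gamma\omega'_\gamma\;\|\cE_\cB R\|_2^2\ge\min_\gamma\omega'_\gamma\;\tau(G_D^2).
\end{equation}
Applying $\cE^\alpha$ to $(E-K)R=1$ and comparing with eq.~(\ref{sub1}), we find $v_\alpha\tau(s_\alpha R)=v_\alpha^2\tau(G_{\bar\alpha}^2)$. This is nonnegative, because $G_{\bar\alpha}$ is Hermitian in a gap. Thus
\begin{equation}
\tau((E-h)G_D)=1+\sum_\alpha v_\alpha\tau(s_\alpha R)\ge1,
\end{equation}
and the Schwarz inequality gives $\tau(G_D^2)\ge1/\sigma^2$. So $\min_\gamma\omega'_\gamma\le\sigma^2\chi$, which is the lower bound in eq.~(\ref{two}). The upper bound is Theorem 1. $\square$

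\medskip
For degenerate shells, $h=0$, everything can be made explicit. Take a single phonon $f=f'$ with strength $\theta\ge0$. Its strength function $S_1$ in the 1p1h space is that of a GOE matrix with a rank-one perturbation~\cite{BBP}. It is absolutely continuous, except for one atom when $\theta>v$:
\begin{equation}
E_1=\theta+v^2/\theta,\qquad Z_1=1-v^2/\theta^2 .
\end{equation}
Let $\Gamma(\omega)=\tau((\omega-X)^{-1})$. This is the Cauchy transform of the ordinary convolution of two semicircles of radius $2v$. Define
\begin{equation}
\Psi(\omega)=
\begin{cases}
3\omega-2/\Gamma(\omega)&\text{if }v_p=v_h=v,\\
2\omega-1/\Gamma(\omega)+v_p^2\,\Gamma(\omega)&\text{if }v_h=0 .
\end{cases}
\end{equation}

\noindent{\bf Theorem 3.} {\it In these two cases a sharp two-phonon transition exists if and only if $\theta>v$ and $\Psi'(2E_1)>0$. It is unique, and its energy and strength are}
\begin{equation}
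E=\Psi(2E_1),\qquad Z=Z_1^2\,\Psi'(2E_1)=\frac{Z_1^2\,|\Gamma'(2E_1)|}{\chi(E)} .
\label{exact}
\end{equation}

\noindent{\it Proof.} Now $D=\mathbb C$. The sums $X$, $v(s_{14}+s_{23})$ and $v_ps_{13}+v_hs_{24}$ are free, and $\tau(R)=\Gamma(\omega)$. Additivity of the $R$-transform gives $z=\Psi(\omega)$. The operator $X+T$ is a sum of two commuting one-phonon Hamiltonians. By eq.~(\ref{sub2}), $g(z)$ is therefore the Cauchy transform of $S_1*S_1$ evaluated at $\omega(z)$. This convolution has at most one atom, of weight $Z_1^2$ at $2E_1>4v$.

The rest follows the method of ref.~\cite{Biane}. Both $\Gamma$ and $\omega-1/\Gamma$ are Cauchy transforms of positive measures on $[-4v,4v]$. Hence $\Psi(\omega)=\omega+\int d\mu(x)/(\omega-x)$ with such a measure $\mu$, and
\begin{equation}
\frac\eta{\Imag\omega}=1-\int\frac{d\mu(x)}{|\omega-x|^2}>0 .
\label{ratio}
\end{equation}
If $\eta|g|$ has a positive limit as $\eta\to0$, then $\omega$ must tend to the atom of $S_1*S_1$, and the ratio (\ref{ratio}) must stay away from zero. This forces $\theta>v$, $\Psi'(2E_1)>0$ and $E=\Psi(2E_1)$.

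Conversely, eq.~(\ref{ratio}) and the Schwarz inequality show that $\Psi(\omega)=z$ has only one solution in the upper half plane. If $\Psi'(2E_1)>0$, the local inverse of $\Psi$ is this solution. Then $g$ has a pole with residue $Z_1^2/\omega'(E)$, and $\chi(E)=|\Gamma'(2E_1)|\,\omega'(E)$. $\square$

\medskip
Integrating the transform of one semicircle against the other gives
\begin{equation}
v\Gamma(4v)=2-\frac{16}{3\pi},\qquad v^2\Gamma'(4v)=\frac12-\frac2\pi .
\end{equation}
For equal couplings this yields $\Psi'(4v)\approx0.011$, which is small but positive. The two-phonon peak then appears at the one-phonon threshold $\theta=v$. Near this threshold its strength is only about one percent of the value $Z_1^2$ for independent phonons. The ratio $Z/Z_1^2$ increases to 1 as $\theta\to\infty$.

For $v_h=0$, raising $v_p$ destroys the two-phonon peak at a finite value and leaves the single phonon untouched. On the way $\chi(E)$ diverges while $Z\chi(E)$ stays constant, so the order of the bound (\ref{cons}) is attained at fixed $\theta$. In this model two-phonon collectivity requires one-phonon collectivity but is not proportional to it, as was observed in ref.~\cite{DNSW}.

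Finally we consider the information entropy $I(n)=-\sum_i|c^n_i|^2\ln|c^n_i|^2$, where the $c_i^n$ are the amplitudes of $|n\rangle$ in the basis of Slater determinants. Here we restrict the phonons to the Lipkin type. The single-particle spaces are $\mathbb R^k\otimes\mathbb R^\ell$ with $k$ fixed, the mean field acts on the first factor, and $f_\nu=A_\nu\otimes1/\sqrt\ell$ with fixed $k\times k$ matrices $A_\nu$. In a degenerate eigenspace the basis is chosen uniformly at random.

\medskip\noindent{\bf Theorem 4.} {\it There is a constant $C$, depending only on $k$, such that for every eigenstate}
\begin{equation}
I(n)\le\bigl(1-\tfrac12S(n)\bigr)\ln N+C,
\qquad\text{\it whereas}\qquad
\frac1N\sum_n\overline{I(n)}\ge\ln N-C .
\end{equation}

Since $I(n)\le\ln N$, typical states in any window containing a finite fraction of the levels are within a constant of the maximum. A collective state lies below them by an amount of order $\ln N$.

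\medskip\noindent{\it Proof.} The state $F$ has at most $k^4\ell^2=O(\sqrt N)$ nonzero components. The weight $p$ of $|n\rangle$ on them is at least $S(n)$. Thus $I(n)\le\ln2+p\ln(k^4\ell^2)+(1-p)\ln N$, which gives the first inequality.

For the second, write an eigenvector as $\psi=\psi^0+\psi^1$. Here $\psi^0$ is its projection on the tensors for which all six contractions of two $\mathbb R^\ell$ indices vanish. These tensors have codimension at most $6k^4\ell^2$, so the mean of $\|\psi^1\|^2$ over the eigenstates is $O(\ell^{-2})$. Treating separately the components with $|\psi^1_i|\le|\psi^0_i|$ and the others, we get
\begin{equation}
\ln N-I=\sum_i\psi_i^2\ln(N\psi_i^2)\le16N\sum_i(\psi^0_i)^4+4\|\psi^1\|^2\ln N .
\label{ent}
\end{equation}
The ensemble is invariant under a common rotation $O\in O(\ell)$ of the four indices, so we may average over $O$. The fourth moment of a component of $O\psi^0$ is a finite sum of complete contractions of four tensors, with Weingarten coefficients of order at most $\ell^{-8}$~\cite{CS}. A contraction that joins two indices of the same tensor vanishes. Every other one is at most 1 by the Schwarz inequality. Hence the average of $\sum_i(\psi_i^0)^4$ is $O(1/N)$, and the mean of eq.~(\ref{ent}) is bounded. $\square$

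\medskip
In summary, the association between collectivity and a low level density found in ref.~\cite{DNSW} holds for every shell structure and every separable force in the ensemble (\ref{H}). The inverse-square moment $\chi(E)$ determines, up to constants, how much strength a sharp transition can carry. The accompanying reduction of the entropy has been established for phonons of the Lipkin type.

These results have a definite range. The limit of large degeneracy is taken before the resolution is sent to zero, so individual level spacings are not resolved. The random force does not conserve angular momentum. The general constant $c$ is extremely small and we have not tried to optimize it; exact values are supplied by Theorems 2 and 3. A quantitative comparison with a particular nucleus would require finite-size corrections, which remain to be derived.

\end{document}
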